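\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\uZ}{\underline{Z}}

\title{The uniform range for symmetric self-similar solutions\\ of Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10, 35J96, 52A20}
\keywords{Gauss curvature flow, Self-similar solution, $L_p$-Minkowski problem}

\begin{document}

\begin{abstract}
We prove that for $n\ge2$, every closed subgroup of $O(n+1)$ which is not transitive on the sphere preserves a non-spherical self-similar solution of the $\alpha$-Gauss curvature flow whenever $1/\alpha\ge 2n+C\sqrt n$, with $C$ an absolute constant. This range is optimal apart from the value of $C$: for a product of two orthogonal groups, the sphere is the only invariant solution when $n+2<1/\alpha\le 2n+c\sqrt n$. For finite groups, $1/\alpha\ge(1+o(1))n$ suffices, which is also asymptotically optimal.
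\end{abstract}
\maketitle

\section{Introduction}

The $\alpha$-Gauss curvature flow ($\alpha$-GCF) moves a closed convex hypersurface of $\R^{n+1}$ by
\[ \frac{\partial X}{\partial t}=-K^{\alpha}\nu . \]
The case $\alpha=1$ is Firey's model for worn stones \cite{Firey}. A solution which shrinks homothetically to the origin satisfies, after scaling,
\[ \langle X,\nu\rangle=K^{\alpha}, \]
which is the isotropic $L_p$-Minkowski problem with $p=1-1/\alpha$. For $\alpha>1/(n+2)$ the only solutions are spheres \cite{BCD}. At $\alpha=1/(n+2)$ they are ellipsoids \cite{A96}, and just below this exponent they are again spheres \cite{LL,Rajpal}.

Other solutions appear for smaller $\alpha$. Andrews classified them for curves, where a non-circular solution with $k$-fold symmetry, $k\ge3$, exists exactly when $1/\alpha>k^2-1$ \cite{A03}. He also constructed solutions with irreducible symmetry groups in higher dimensions \cite{A00}; variational constructions are given in \cite{DLL,DWZ}. Andrews and Rajpal \cite{AR} recently treated every closed $G\subset O(n+1)$ that is not transitive on $\Sp^n$. They obtain a non-spherical $G$-invariant solution for
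\[ 1/\alpha>(d-1)(n+d), \]
where $d\ge3$ is the degree of a $G$-invariant spherical harmonic. At best this gives $1/\alpha>2(n+3)$. Local bifurcation produces solutions in a small interval beyond that value, with simplex symmetry for $n\ge7$ (Liu--Lu \cite{LL}) and with axial symmetry for $n\ge11$ (Gao--Wan \cite{GW}).

The integer $d$ depends on $G$, and for curves this cannot be avoided. We show that in all higher dimensions one range works for every group, and we determine the best such range up to the constant in its second-order term. A \emph{$G$-invariant solution} will mean a smooth, closed, uniformly convex self-similar solution of the $\alpha$-GCF whose symmetry group contains $G$.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that the following hold for every $n\ge2$.
\begin{enumerate}
\item If $G\subset O(n+1)$ is closed and not transitive on $\Sp^n$, then there is a non-spherical $G$-invariant solution for every $\alpha>0$ with
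\[ 1/\alpha\ge 2n+C\sqrt n . \]
\item If $G=O(\lfloor\frac{n+1}2\rfloor)\times O(\lceil\frac{n+1}2\rceil)$, then every $G$-invariant solution is a sphere when
\[ n+2<1/\alpha\le 2n+\max\{2,c\sqrt n\}. \]
\end{enumerate}
\end{theorem}

In particular, for $n\ge2$ the integer $d$ in \cite[Theorem 1.1]{AR} can be replaced by an absolute constant. For large $n$ the value $d=4$ works for every $G$, whatever the degrees of its invariants, while $d=3$ does not.

Many groups admit a much larger range. Our second main result covers all finite groups, as well as axial symmetry.

\begin{theorem}\label{finite}
For every $\epsilon>0$ there are $\beta_0>0$ and $n_0$ with the following property. Let $n\ge n_0$, and suppose that $G\subset O(n+1)$ is finite, or preserves a non-zero subspace of dimension at most $\beta_0(n+1)$. Then there is a non-spherical $G$-invariant solution whenever $1/\alpha\ge(1+\epsilon)n$.
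\end{theorem}

By \cite{BCD}, the factor $1+\epsilon$ cannot be replaced by $1$. Our constants are not explicit, and existence relies on results from \cite{Green,GLLM} which use the classification of finite simple groups. The range of \cite{AR} can therefore still be the better one in a given low dimension, or for a group with a cubic invariant to which \cref{finite} does not apply.

We follow Andrews and Rajpal in minimizing an entropy over the affine orbit, but we use this in a max-min principle instead of a flow (\cref{sec:maxmin}), and our test bodies are not small smooth perturbations of the sphere. In \cref{sec:groups} we show that an irreducible non-transitive group either moves some subspace of dimension at most $(n+1)/3$ through a thin orbit, or lies in one of four groups of cohomogeneity one. Thin orbits are handled in \cref{sec:thin} by truncating the ball. The cohomogeneity one groups are handled in \cref{sec:coh}. There the term $C\sqrt n$ is reached by finding a local maximum near a product of two balls. \Cref{sec:rigid} proves the rigidity statement, and \cref{sec:proofs} completes the proofs.

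\subsection*{AI Disclosure.} This paper was written by an AI system.

\section{Notation and preliminary results}

Throughout we write
\[ N=n+1,\qquad q=\frac1\alpha-1,\qquad \lambda=\frac qN, \]
and assume $\lambda>1$, which is the sub-affine range. Let $B$ be the unit ball of $\R^N$, $V$ the volume, and $\mu$ the uniform probability measure on $\Sp^n$. We write $\fint$ for integration against $\mu$. All convex bodies are origin symmetric. The support function $\sigma=\sigma_\Omega$ and the norm $\|\cdot\|_\Omega$ of a body $\Omega$ are regarded as $1$-homogeneous functions on $\R^N$. The self-similar equation reads
\begin{equation}\label{eq:MA}
\det(\nabla^2\sigma+\sigma\,\Id)=\sigma^{-1-q}\quad\text{on }\Sp^n .
\end{equation}
We use the scale invariant entropy
\[ Z(\Omega)=\left(\frac{V(\Omega)}{V(B)}\right)^{\lambda}\fint\sigma_\Omega^{-q}, \]
whose $N$-th power is the entropy $Z_{1/\alpha}$ of \cite{AR}. By H\"older's inequality, $Z(\Omega)^{1/q}$ is non-decreasing in $q$. Unless stated otherwise, $c$ and $C$ are positive constants independent of $N$ and of the group, and may change from line to line.

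For $\beta\in(0,1)$ put $\kappa=\beta(1-\beta)$, $b=1-2\beta$ and
\[ \Lambda(s)=\log\big(\beta e^{(1-\beta)s}+(1-\beta)e^{-\beta s}\big). \]
Then $\Lambda(0)=\Lambda'(0)=0$, and differentiation gives
\begin{equation}\label{eq:Lambda}
\Lambda''=\kappa+b\Lambda'-(\Lambda')^2,\qquad \kappa e^{-|s|}\le\Lambda''(s)\le\tfrac14,\qquad \Lambda(s)\ge\kappa\big(|s|-1+e^{-|s|}\big).
\end{equation}

Let $E\subset\R^N$ be a subspace of dimension $k=\beta N$ and codimension $l\ge1$, and let $P_E$ be the orthogonal projection onto it. The angle $\theta_E(z)$ between $z\in\Sp^n$ and $E$ has density proportional to $\cos^{k-1}\theta\sin^{l-1}\theta$. By Stirling's formula, the integral of this function over $(0,\pi/2)$ is at most $C\beta^{k/2}(1-\beta)^{l/2}$. Integrating over $[\theta-1/N,\theta]$ therefore gives, for large $N$ and uniformly for $\theta$ in a compact subset of $(0,\pi/2)$,
\begin{equation}\label{eq:tube}
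\mu\{\theta_E\le\theta\}\ge\frac cN\,e^{-NI(\beta,\theta)},\qquad
I(\beta,\theta)=\beta\log\frac{\sqrt\beta}{\cos\theta}+(1-\beta)\log\frac{\sqrt{1-\beta}}{\sin\theta}.
\end{equation}
The function $I$ extends continuously to $\beta=0$.

For a closed group $G\subset O(N)$, the \emph{width} of the orbit of $E$ is
\[ w_G(E)=\fint\max_{g\in G}|P_{gE}z| . \]
If $Y$ is a standard Gaussian vector in $\R^N$ and $P_1,\dots,P_M$ are orthogonal projections of rank $k$, then Gaussian concentration gives $\mathbb E\max_i|P_iY|\le\sqrt k+\sqrt{2\log M}$. Since $\mathbb E|Y|\ge\sqrt n$,
\begin{equation}\label{eq:gauss}
\fint\max_i|P_iz|\le\frac{\sqrt k+\sqrt{2\log M}}{\sqrt n}.
\end{equation}

We need two results on group actions.

\begin{theorem}[Green {\cite[Theorem 1.8 of the revised arXiv version]{Green}}]\label{green}
For every finite group $F\subset U(N)$ there is a probability measure $\nu$ on the unit sphere of $\mathbb C^N$ such that $\int\max_{f\in F}|\langle fz,w\rangle|^2d\nu(w)\le(1+c\log N)^{-1}$ for all unit vectors $z$.
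\end{theorem}

If $F\subset O(N)$, we may average over real $z$, choose a suitable $w$, and normalize the larger of its real and imaginary parts. This gives $v\in\Sp^n$ with
\begin{equation}\label{eq:green}
w_F(\R v)\le C/\sqrt{\log N}.
\end{equation}

\begin{theorem}[Gorodski--Lange--Lytchak--Mendes \cite{GLLM}]\label{gap}
There is $\epsilon_*\in(0,\pi/2)$ such that $\operatorname{diam}(\Sp^n/G)\ge\epsilon_*$ for all $n\ge2$ and all closed non-transitive $G\subset O(n+1)$.
\end{theorem}

\section{A max-min principle for the entropy}\label{sec:maxmin}

We are free to enlarge the symmetry group, so it is enough to consider the following class.

\begin{defn}
A closed group $\Gamma\subset O(N)$ containing $-\Id$ is \emph{admissible} if it is irreducible, or if it is a product $\Gamma'\times\Gamma''$ of irreducible subgroups of $O(k)$ and $O(l)$ acting on $\R^N=\R^k\oplus\R^l$. In the second case we put $\beta=k/N$ and
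\[ T_\tau=e^{(1-\beta)\tau}\Id_k\oplus e^{-\beta\tau}\Id_l,\qquad\tau\in\R . \]
In the first case we allow only $\tau=0$ and put $T_0=\Id$.
\end{defn}

The $\Gamma$-invariant ellipsoids are the dilates of the $T_\tau B$. Let $\mathcal K$ be the space of $\Gamma$-invariant convex bodies with the Hausdorff metric. Since $\fint\sigma_\Omega^{-q}$ is a fixed multiple of the integral of $|x|^{q-N}$ over the polar body,
\begin{equation}\label{eq:orbit}
Z(T_\tau\Omega)=\left(\frac{V(\Omega)}{V(B)}\right)^{\lambda}\fint\sigma_\Omega(z)^{-q}\,|T_\tau^{-1}z|^{q-N}.
\end{equation}
As observed in \cite[Section 3]{AR}, this is strictly convex in $\tau$ and tends to infinity with $|\tau|$. Indeed, $|T_\tau^{-1}z|^2$ is a positive combination of an increasing and a decreasing exponential for almost every $z$. So there is a unique minimizer $\tau(\Omega)$, and both $\tau(\Omega)$ and
\[ \uZ(\Omega)=\min_\tau Z(T_\tau\Omega) \]
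are continuous on $\mathcal K$. Concavity of the logarithm gives $\fint\log|T_\tau^{-1}z|\ge0$, so $\uZ(B)=1$ by Jensen's inequality.

\begin{proposition}\label{maxmin}
Let $\Gamma$ be admissible. There is a non-spherical $\Gamma$-invariant solution under either of the following conditions.
\begin{enumerate}
\item Some $\Omega_1\in\mathcal K$ has $\uZ(\Omega_1)>1$.
\item There are a continuous function $\mathcal R$ on $\mathcal K$, invariant under dilations and the maps $T_\tau$, a number $R_0$, and $\Omega_1\in\mathcal K$, such that $\mathcal R(\Omega_1)<R_0<\mathcal R(B)$ and $\uZ<\uZ(\Omega_1)$ on $\{\mathcal R=R_0\}$.
\end{enumerate}
If (1) holds for some $q$, then it holds for all larger $q$.
\end{proposition}

\begin{proof}
The last assertion follows from the monotonicity of $Z^{1/q}$.

The John ellipsoid of a body in $\mathcal K$ is $\Gamma$-invariant. After a dilation and a map $T_\tau$, the body therefore lies between $B$ and $\sqrt NB$. By Blaschke's selection theorem, $\uZ$ attains its maximum on $\mathcal K$ in case (1), and on $\{\mathcal R\le R_0\}$ in case (2). In both cases the maximizer $\Omega$ is a local maximizer in $\mathcal K$ and is not an ellipsoid. Normalize it so that $\tau(\Omega)=0$, and write $\sigma=\sigma_\Omega$.

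For a continuous $\Gamma$-invariant function $f$ on $\Sp^n$ and small $s$, let
\[ \Omega_s=\{x:\langle x,z\rangle\le\sigma(z)+sf(z)\text{ for all }z\in\Sp^n\}\in\mathcal K . \]
Then $\Omega_s\to\Omega$, $\tau_s:=\tau(\Omega_s)\to0$, and $\sigma_{\Omega_s}\le\sigma+sf$. Aleksandrov's variational formula \cite[Section 7.5]{Schneider} gives $V(\Omega_s)=V(\Omega)+s\int f\,dS_\Omega+o(s)$, where $S_\Omega$ is the surface area measure. Using $\tau_s\to0$ and then $\tau(\Omega)=0$,
\begin{align*}
\fint\sigma_{\Omega_s}^{-q}|T_{\tau_s}^{-1}z|^{q-N}
&\ge\fint\sigma^{-q}|T_{\tau_s}^{-1}z|^{q-N}-sq\fint f\sigma^{-q-1}+o(s)\\
&\ge\fint\sigma^{-q}-sq\fint f\sigma^{-q-1}+o(s).
\end{align*}
Since $\uZ(\Omega_s)\le\uZ(\Omega)$ for both signs of $s$, we obtain
\[ \frac{\lambda\int f\,dS_\Omega}{V(\Omega)}=\frac{q\fint f\sigma^{-q-1}}{\fint\sigma^{-q}} . \]
Both measures are $\Gamma$-invariant, so $dS_\Omega$ is a positive multiple of $\sigma^{-q-1}d\mu$. After a dilation, $\sigma$ is a positive weak solution of \eqref{eq:MA}. A convex body whose surface area measure has a positive H\"older continuous density is of class $C^2_+$ by Caffarelli's theory \cite{Caffarelli}, and Schauder estimates then show that $\sigma$ is smooth; see also \cite[Proposition 1.2]{CW}.
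\end{proof}

\section{Structure of non-transitive groups}\label{sec:groups}

We first define four groups. For $N=2k$, let $\Gamma_0$ be generated by $O(k)\times O(k)$ and the interchange of the two summands. For $m=1,2,4$, let $\F$ be $\R$, $\mathbb C$, $\mathbb H$ respectively. When $N=2mr$ with $r\ge2$, identify $\R^N$ with the $2\times r$ matrices over $\F$, and let $\Gamma_m$ be the group of all orthogonal maps which preserve the singular values. It contains left and right multiplication by unitary matrices, so its orbits are exactly the sets of matrices with given singular values. Each $\Gamma_m$ contains $-\Id$ and is irreducible, since its only invariant quadratic forms are the multiples of $|x|^2$.

\begin{theorem}\label{structure}
For every $\epsilon>0$ the following holds for all sufficiently large $N$. If $G\subset O(N)$ is closed, irreducible and not transitive on $\Sp^n$, then either $G$ is conjugate to a subgroup of some $\Gamma_m$, or there is a non-zero subspace $E$ of dimension $\beta N\le N/3$ with
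\[ w_G(E)\le\sqrt\beta+\epsilon . \]
\end{theorem}

The reduction by normal subgroups used below is Clifford theory, and is similar to the reductions in \cite{GLLM,Green}. The moment estimate in the last step is due to Barvinok \cite{Barvinok}. We start with a count of roots.

\begin{lemma}\label{roots}
Let $W$ be a non-trivial irreducible complex representation of a compact simple Lie algebra, with highest weight $\varpi$. Let $D$ be the number of positive roots not orthogonal to $\varpi$. Then $D<\dim W$. Moreover $D\le C(\dim W)^{2/3}$, unless $W$ is the standard representation of a classical algebra or its dual.
\end{lemma}

\begin{proof}
Subtracting any of these $D$ roots from $\varpi$ gives another weight, so $D<\dim W$.

For the second claim we may assume that the rank is large, so the algebra is classical. Write $\varpi$ in the usual $r$ coordinates. In type $A$, shift the coordinates so that the most frequent value is $0$. If $s$ coordinates are non-zero, then $D\le\min\{2sr,r^2\}$.

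If $3\le s\le r-3$, the Weyl orbit of $\varpi$ has at least $\binom r3$ elements. If $s>r-3$, it has at least $2^{r-3}$ elements, by permutations in type $A$ and by sign changes in the other types. In both cases $D\le r^2\le C(\dim W)^{2/3}$.

If $s\le2$ and $W$ is not one of the exceptions, then $W$ has a weight with exactly two non-zero coordinates. This is $\varpi$ itself, or $\pm((j-1)e_i+e_{i'})$ if $\varpi=\pm je_i$ with $j\ge2$. Hence $\dim W\ge\binom r2$, while $D\le4r$.
\end{proof}

\begin{proof}[Proof of \cref{structure}]
By an algebra we mean a unital subalgebra of $\operatorname{End}(\R^N)$ which is closed under transposition. All $o(1)$ terms are uniform in $G$.

\textit{Step 1:} Suppose $G$ normalizes an algebra $\mathcal A$ such that both $\mathcal A$ and its commutant contain an orthogonal projection other than $0$ and $\Id$.

If $\mathcal A$ is not simple, then $G$ permutes its $j\ge2$ isotypic components, and does so transitively because $G$ is irreducible. If $j=2$, then $G\subset\Gamma_0$. If $j\ge3$, take $E$ to be one component and apply \eqref{eq:gauss} with $M=j\le N$.

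If $\mathcal A$ is simple, we can identify $\R^N$ with the $j\times r$ matrices over some $\F$, of real dimension $m$, so that $\mathcal A$ consists of the left multiplications and its commutant of the right multiplications. Here $j,r\ge2$. The commutant is also normalized by $G$, so we may assume $j\le r$. The group $G$ permutes the minimal projections $x\mapsto uu^*x$ of $\mathcal A$, where $u\in\F^j$ is a unit vector. It therefore preserves the largest singular value $\max_u|u^*x|$. If $j=2$, this gives $G\subset\Gamma_m$. If $j\ge3$, take $E$ to be the range of a minimal projection, so that $\beta=1/j$. The unit sphere of $\F^j$ has a $1/N$-net with at most $(3N)^{mj}$ points, and $mj\le2\sqrt N$. So \eqref{eq:gauss} gives $w_G(E)\le\sqrt\beta+o(1)$.

\textit{Step 2:} From now on assume that there is no such algebra. The linear span of a closed normal subgroup of $G$ is an algebra normalized by $G$. Hence the subgroup either is irreducible, or spans a copy of $\R$, $\mathbb C$ or $\mathbb H$.

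Suppose that the second alternative holds for the identity component $G^0$. Every element of $G^0$ is then a linear combination, with coefficients in $[-1,1]$, of at most four fixed orthogonal maps. A compact Lie group has a finite subgroup meeting every component \cite[Lemme 5.11]{BS}, so $G=G^0F$ with $F$ finite. The triangle inequality and the invariance of $\mu$ give $w_G(\R v)\le4w_F(\R v)$ for every $v$. We conclude by \eqref{eq:green}.

\textit{Step 3:} It remains to treat the case where $G^0$ is irreducible. Then $\mathbb C^N$ is either an irreducible $G^0$-module $W$, or $W\oplus\overline W$. Write $W=W_1\otimes\dots\otimes W_t$ according to the simple factors $S_1,\dots,S_t$ of $G^0$, and put $n_i=\dim W_i\ge2$. Let $D$ be the number of positive roots of $G^0$ not orthogonal to the highest weight of $W$; this number is the same for $\overline W$. We claim that
\begin{equation}\label{eq:D}
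D\le CN^{2/3}\log N .
\end{equation}
If all $n_i\le N^{2/3}$, this follows from \cref{roots} and $t\le\log_2N$. Otherwise, say $n_1>N^{2/3}$, so that $n_i<N^{1/3}$ for $i>1$. Conjugation by $G$ permutes the simple factors and preserves the numbers $n_i$, so $S_1$ is normal in $G$. Its span has dimension greater than $4$, so $S_1$ is irreducible on $\R^N$. If $W_1$ were a standard representation or its dual, $S_1$ would be transitive on $\Sp^n$. So $W_1$ is not an exception in \cref{roots}, and \eqref{eq:D} follows.

\textit{Step 4:} Let $u\in\mathbb C^N$ be a unit highest weight vector. For $j\ge1$, the tensor $u^{\otimes j}$ generates an irreducible $G^0$-module, whose dimension is at most $j^DN$ by Weyl's formula. Schur orthogonality in this module gives
\[ \max_{g\in G^0}|\langle gu,z\rangle|^{2j}\le j^DN\int_{G^0}|\langle gu,z\rangle|^{2j}dg . \]
Every complex unit vector $u'$ satisfies $\fint|\langle u',z\rangle|^{2j}\le\fint z_1^{2j}\le(2j/N)^j$. Taking $j=\lceil N^{3/4}\rceil$ and using \eqref{eq:D}, we obtain
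\begin{equation}\label{eq:coherent}
\fint\max_{g\in G^0}|\langle gu,z\rangle|\le(j^DN)^{\frac1{2j}}\sqrt{2j/N}=o(1).
\end{equation}
The span $U$ of the highest weight vectors has an orthonormal basis consisting of at most two such vectors. Each $g\in G$ factors as $g_0g_1$, where $g_0\in G^0$ and $g_1$ preserves the maximal torus and the set of positive roots. Then $g_1U=U$, so the left side of \eqref{eq:coherent} remains $o(1)$ when $G^0$ is replaced by $G$. We take $E$ to be the line spanned by the larger of $\operatorname{Re}u$ and $\operatorname{Im}u$.
\end{proof}

\section{Groups with a thin orbit}\label{sec:thin}

A thin orbit allows us to cut deeply into the ball while keeping half of its volume.

\begin{lemma}\label{cut}
Let $\Gamma\subset O(N)$ be closed and let $E\ne0$ have dimension $\beta N$. Suppose that either
\begin{enumerate}
\item $\lambda=2$ and $\beta\le1/3$, or
\item $\lambda>1$ is fixed and $E$ is a line.
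\end{enumerate}
There are $\epsilon,c_1>0$, depending only on $\lambda$, such that if $N$ is large and $w_\Gamma(E)\le\sqrt\beta+\epsilon$, then some $\Gamma$-invariant body $\Omega\subset B$ has $V(\Omega)\ge V(B)/2$ and $Z(\Omega)\ge e^{c_1N}$.
\end{lemma}

\begin{proof}
Put $f(x)=\max_{g\in\Gamma}|P_{gE}x|$, $\cos\theta_0=\sqrt\beta+2\epsilon$, and
\[ \Omega=\{x\in B:f(x)\le\cos\theta_0\}. \]
The function $f$ is $1$-Lipschitz, so its variance on $\Sp^n$ is at most $1/n$. By Chebyshev's inequality, $V(\Omega)\ge V(B)/2$ for large $N$.

Let $0<\theta<\theta_0$. Points of $\Omega$ satisfy $|x|\le1$ and $|P_Ex|\le\cos\theta_0$, so $\sigma_\Omega(z)\le\cos(\theta_0-\theta)$ whenever $\theta_E(z)\le\theta$. By \eqref{eq:tube},
\begin{equation}\label{eq:rate}
\frac1N\log Z(\Omega)\ge-\lambda\log\cos(\theta_0-\theta)-I(\beta,\theta)-o(1).
\end{equation}
Consider the first two terms on the right when $\epsilon=0$. For $\beta=0$ their sum is $-(\lambda-1)\log\sin\theta>0$. This proves the lemma in case (2), by continuity.

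For $0<\beta\le1/3$ and $\lambda=2$, put $u=\tan(\theta_0-\theta)$ and $r=\tan\theta_0=\sqrt{(1-\beta)/\beta}$. The sum is then
\[ \tfrac12\log(1+u^2)+\beta\log(1+ru)+(1-\beta)\log(1-u/r)=\frac{1-2\beta}{3\sqrt\kappa}\,u^3+O_\beta(u^4), \]
which is positive for small $u>0$. Thus for each $\beta\in[0,1/3]$, some $\theta$ makes the sum positive. By continuity and compactness, finitely many values of $\theta$ give a uniform positive lower bound for all $\beta\in[0,1/3]$ and all small $\epsilon$. This proves case (1).
\end{proof}

For a reducible admissible group we must also minimize over $\tau$. Note that $\fint|T_\tau^{-1}z|^2=e^{\Lambda(-2\tau)}$. If $q\ge N+2$, $\Omega\subset B$ and $V(\Omega)\ge V(B)/2$, then \eqref{eq:orbit}, Jensen's inequality and \eqref{eq:Lambda} give
\begin{equation}\label{eq:far}
Z(T_\tau\Omega)\ge2^{-\lambda}\exp\Big(\tfrac12(\lambda-1)N\kappa\big(2|\tau|-1+e^{-2|\tau|}\big)\Big).
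\end{equation}

\begin{proposition}\label{small}
For every $\lambda_0>1$ there is $\beta_0\in(0,1/2)$ such that, for large $N$, the group $O(k)\times O(N-k)$ has a non-spherical invariant solution whenever $1\le k\le\beta_0N$ and $\lambda\ge\lambda_0$.
\end{proposition}

\begin{proof}
It suffices to verify \cref{maxmin}(1) at $\lambda=\lambda_0$. Let $E=\R^k$ and $\Omega=\{x\in B:|P_Ex|^2\le2\beta\}$. Markov's inequality gives $V(\Omega)\ge V(B)/2$. Since $N\kappa\ge1/2$, the estimate \eqref{eq:far} provides $\tau_0=\tau_0(\lambda)$ such that $Z(T_\tau\Omega)>1$ for $|\tau|\ge\tau_0$.

For $|\tau|\le\tau_0$ and $\theta_E(z)\le\pi/4$, we have $\sigma_{T_\tau\Omega}(z)\le e^{\tau_0}\sqrt{2\beta}+e^{\beta\tau_0}/\sqrt2$. Hence by \eqref{eq:tube},
\[ \frac1N\log Z(T_\tau\Omega)\ge-\lambda\log\Big(e^{\tau_0}\sqrt{2\beta}+\frac{e^{\beta\tau_0}}{\sqrt2}\Big)-I\Big(\beta,\frac\pi4\Big)-o(1). \]
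As $\beta\to0$, the sum of the first two terms tends to $\frac12(\lambda-1)\log2>0$.
\end{proof}

\section{Groups of cohomogeneity one}\label{sec:coh}

Fix $\beta_0\in(0,1/2)$; constants in this section may depend on it. We treat two kinds of groups together:
\begin{itemize}
\item $\Gamma=O(k)\times O(l)$ with $\beta=k/N\in[\beta_0,1/2]$, for which we put $m=0$;
\item $\Gamma=\Gamma_m$, for which we put $k=l=N/2$ and $\beta=1/2$.
\end{itemize}

\begin{proposition}\label{coh}
There is a constant $A$ such that, for large $N$, each of these groups has a non-spherical invariant solution whenever $\lambda\ge2+A/\sqrt N$.
\end{proposition}

We first reduce the entropy to one variable. Let $\Pi$ be the plane spanned by one unit vector from each summand if $m=0$, and the plane of real diagonal matrices if $m>0$. In its natural orthonormal coordinates $(x_1,x_2)$, the quadrant $x_1,x_2\ge0$ meets every orbit. On invariant functions, Lebesgue measure reduces to a multiple of
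\[ x_1^{k-1-m}x_2^{l-1-m}\,|x_1^2-x_2^2|^m\,dx_1dx_2 . \]
For $m>0$ this is the classical density of singular values. Parametrize the rays in the quadrant by
\[ e(\xi)=\big(\sqrt\beta\,e^{(1-\beta)\xi},\ \sqrt{1-\beta}\,e^{-\beta\xi}\big). \]
Then $\langle e(\xi),e(\eta)\rangle=e^{\Lambda(\xi+\eta)}$ and $T_\tau e(\xi)=e(\xi+\tau)$. Put $\omega(\xi)=|\sinh\xi|^m$. Substituting $(x_1,x_2)=\rho\,e(\xi)$ shows that every invariant function $f$ which is homogeneous of degree $-N$ satisfies
\begin{equation}\label{eq:polar}
\fint f=\frac1J\int_\R f(e(\xi))\,\omega(\xi)\,d\xi,\qquad J=\int_\R e^{-N\Lambda(2\xi)/2}\omega(\xi)\,d\xi .
\end{equation}
By \eqref{eq:Lambda}, $cN^{-(m+1)/2}\le J\le C$ for large $N$.

For $\Omega\in\mathcal K$ define
\[ \psi(\xi)=\log\|e(\xi)\|_\Omega,\qquad\phi(\eta)=\log\sigma_\Omega(e(\eta)),\qquad\text{so that}\quad\phi(\eta)+\psi(\xi)\ge\Lambda(\xi+\eta). \]
On the quadrant, $\|\cdot\|_\Omega$ is a supremum of linear forms with non-negative coefficients, so $\psi$ is convex. It tends to infinity at both ends, it is even when $\Gamma=\Gamma_m$, and $T_\tau$ acts on it by translation. From \eqref{eq:orbit} and \eqref{eq:polar},
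\begin{equation}\label{eq:reduced}
J^{\lambda+1}Z(T_\tau\Omega)=\Big(\int_\R e^{-N\psi}\omega\,d\xi\Big)^{\lambda}\int_\R e^{N\gamma_\tau-\lambda N(\phi-\Lambda)}\omega\,d\eta ,
\end{equation}
where
\[ \gamma_\tau(\eta)=\tfrac12(\lambda-1)\Lambda(2\eta-2\tau)-\lambda\Lambda(\eta). \]
We write $\gamma=\gamma_0$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:taylor}
\gamma(\eta)=\frac{\kappa(\lambda-2)}2\eta^2+\frac{\kappa b(3\lambda-4)}6\eta^3+\frac{\kappa(1-6\kappa)(7\lambda-8)}{24}\eta^4+O(|\eta|^5).
\end{equation}
For $2<\lambda\le3$, everything is controlled by the single parameter
\[ \delta=\sqrt{\lambda-2+b^2}\le\sqrt2 . \]

\begin{lemma}\label{gain}
Let $2<\lambda\le3$.
\begin{enumerate}
\item For every $\tau\in\R$ there is an interval of length at least $c\delta$, contained in $\{c\delta\le|\eta|\le\delta\}$, on which $\gamma_\tau\ge c\delta^4$.
\item If $\delta$ is small, then $\gamma(\eta)\le C\delta^3|\eta|$ for $|\eta|\le1$, and $\gamma(\eta)\le-c|\eta|$ for $|\eta|\ge1$.
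\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0<u\le1$. Since $0\le b\le\delta$, we have $(\lambda-2)(u\delta)^2+b(u\delta)^3\ge u^3\delta^4$. So \eqref{eq:taylor} gives
\[ \gamma(u\delta)\ge(cu^3-Cu^4)\delta^4,\qquad\gamma(-u\delta)\ge-Cu^3\delta^4 . \]
Fix a small $u_1$ so that $\gamma\ge c_1\delta^4$ on $[u_1\delta,2u_1\delta]$. Convexity of $\Lambda$ gives
\[ \gamma_\tau(\eta)\ge\gamma(\eta)-(\lambda-1)\tau\Lambda'(2\eta), \]
and $c\le\Lambda'(2\eta)/\eta\le C$ for $0<|\eta|\le2$. Thus there is $c_2>0$ such that $\gamma_\tau\ge c_1\delta^4/2$ on $[u_1\delta,2u_1\delta]$ whenever $\tau\le c_2\delta^3$. If instead $\tau>c_2\delta^3$, then $\gamma_\tau(-u\delta)\ge(cc_2u-Cu^3)\delta^4$, and we use $[-2u_2\delta,-u_2\delta]$ for a small fixed $u_2$.

(2) At $(\lambda,\beta)=(2,1/2)$, the function $\gamma$ equals
\[ \gamma^*(\eta)=\tfrac12\log\big(1-\tanh^4(\eta/2)\big)\le-c\min\{\eta^4,|\eta|\}. \]
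The difference $\gamma-\gamma^*$ vanishes to first order at $0$, and its second derivative there is at most $\delta^2$. Its third derivative is $O(\delta)$ on $[-1,1]$, and its first derivative is $O(\delta)$ on $\R$. Hence $\gamma\le C\delta^2\eta^2+C\delta|\eta|^3-c\eta^4\le C\delta^3|\eta|$ for $|\eta|\le1$, and $\gamma\le(C\delta-c)|\eta|$ for $|\eta|\ge1$.
\end{proof}

\begin{proof}[Proof of \cref{coh}]
Assume first that $2+A/\sqrt N\le\lambda\le3$ with $A\ge1$, so that $N\delta^4\ge A^2$. No constant below depends on $A$.

\textit{Step 1:} Let $\Omega_1$ be the convex hull of the orbits of $e(s)$ and $e(-s)$, where $s=c_3\delta^3$ and $c_3\le1/2$ is a small constant. By the Cauchy--Schwarz inequality if $m=0$, and von Neumann's trace inequality if $m>0$, this body has
\[ \phi(\eta)=\max\{\Lambda(\eta+s),\Lambda(\eta-s)\}. \]
Also $\psi\le0$ on $[-s,s]$, by convexity. For $|\eta|\le\delta$ we have $\phi-\Lambda\le Cc_3\delta^4$. Choose $c_3$ so that $\lambda$ times this bound is at most half of the lower bound in \cref{gain}(1). Restricting the integrals in \eqref{eq:reduced} to $[-s,s]$ and to the interval of that lemma gives
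\begin{equation}\label{eq:test}
J^{\lambda+1}\uZ(\Omega_1)\ge c\,\delta^{(3\lambda+1)(m+1)}e^{cN\delta^4}.
\end{equation}
If $\delta\ge N^{-1/5}$, then $\uZ(\Omega_1)>1$ for large $N$, and \cref{maxmin}(1) applies. This includes $\lambda=3$, and hence settles all $\lambda\ge3$. From now on assume $\delta<N^{-1/5}$.

\textit{Step 2:} We apply \cref{maxmin}(2) with
\[ \mathcal R(\Omega)=e^{N\min\psi}\int_\R e^{-N\psi}\omega\,d\xi,\qquad R_0=(M\delta^3)^{m+1}, \]
where $M$ is a large constant. The function $\mathcal R$ is continuous and invariant under dilations. It is also invariant under $T_\tau$, because $\omega=1$ in the reducible case. Since $\delta^3<N^{-3/5}$, we have $\mathcal R(B)=J>R_0$ for large $N$.

For the body $\Omega_1$, use $\psi(\xi)\ge\Lambda(\xi+\eta)-\phi(\eta)$ with $\eta=0$ and with $\eta\to\pm\infty$. This gives $\psi\ge-s^2$ everywhere, and $\psi(\xi)\ge\beta(|\xi|-s)$ for $|\xi|\ge s$. For large $N$ we have $1/N\le s\le N^{-1/2}$, and $\min\psi\le0$. So $\mathcal R(\Omega_1)\le Cs^{m+1}<R_0$ if $M$ is large.

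\textit{Step 3:} Let $\mathcal R(\Omega)=R_0$. Dilate so that $\min\psi=0$. Using a map $T_\tau$ in the reducible case, and evenness otherwise, we may assume that $\{\psi\le1/N\}=[-\varrho,\varrho]$. Convexity gives $N\psi(\xi)\ge|\xi|/(2\varrho)$ for $|\xi|\ge\varrho$. If $\varrho\le1/16$, it follows that $R_0\le C\varrho^{m+1}$. Hence, in either case,
\[ \varrho\ge cM\delta^3 \]
for large $N$. Moreover,
\[ \phi(\eta)\ge\max_\pm\Lambda(\eta\pm\varrho)-\frac1N\ge\Lambda(\eta)+\varrho|\Lambda'(\eta)|-\frac1N . \]
By \cref{gain}(2), we can now fix $M$ so large that $\gamma(\eta)-\lambda\varrho|\Lambda'(\eta)|\le-\delta^3|\eta|$ on $\R$, for all large $N$. Then \eqref{eq:reduced} with $\tau=0$ gives
\[ J^{\lambda+1}\uZ(\Omega)\le CR_0^\lambda\int_\R e^{-N\delta^3|\eta|}\omega\,d\eta\le CR_0^\lambda(N\delta^3)^{-m-1}\le C\delta^{(3\lambda+1)(m+1)}, \]
where we used $N\delta^3\ge N^{1/4}$ and $N\delta^4\ge1$. If $A$ is large, this is strictly less than the right side of \eqref{eq:test}. So \cref{maxmin}(2) applies.
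\end{proof}

\section{Rigidity for a product of orthogonal groups}\label{sec:rigid}

In this section $N\ge3$ and $G=O(k)\times O(l)$ with $k=\lfloor N/2\rfloor$, so that $0\le b\le1/N$ and $\kappa\ge2/9$.

\begin{theorem}\label{rigid}
Every $G$-invariant solution is a sphere if $1<\lambda\le2-1/N$. There is an absolute constant $c_0>0$ such that, for large $N$, the same holds for $1<\lambda\le2+c_0/\sqrt N$.
\end{theorem}

Let $\partial\Omega$ be a $G$-invariant solution. Since $-\Id\in G$, it shrinks to the origin, and we may assume that it satisfies \eqref{eq:MA}. We use the notation of \cref{sec:coh} with $m=0$. By symmetry, the boundary point with normal direction $e(\eta)$ lies on a ray $\R_+e(\xi)$. By uniform convexity, $\xi=\xi(\eta)$ is smooth and $v=\xi'$ is positive. The sphere corresponds to $\xi\equiv\eta$. The curve $\partial\Omega\cap\Pi$ is symmetric in both axes, so near an axis the slope of the position vector is a smooth odd function of the slope of the normal, with non-zero derivative. Consequently
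\begin{equation}\label{eq:ends}
v(\eta)\to1\quad\text{as }\eta\to\pm\infty .
\end{equation}

Put $S=\Lambda'(\xi+\eta)$ and $U=\Lambda'(2\eta)$. Both increase strictly from $-\beta$ to $1-\beta$. Equality holds in $\phi(\eta)+\psi(\xi)\ge\Lambda(\xi+\eta)$ at $\xi=\xi(\eta)$, so $\phi'(\eta)=\psi'(\xi)=S$. Equation \eqref{eq:MA} says that the map from radial directions to normals pushes $\|z\|_\Omega^{-N}d\mu$ forward to $\sigma^{-q}d\mu$. By \eqref{eq:polar}, this means
\[ e^{-N\psi(\xi)}v=e^{-q\phi(\eta)+(q-N)\Lambda(2\eta)/2}. \]
Taking the logarithmic derivative gives
\begin{equation}\label{eq:ode}
v'=NvF,\qquad F=(v-\lambda)S+(\lambda-1)U .
\end{equation}

\begin{lemma}\label{sign}
At a zero of $F$ we have $F'=(v-1)H$, where
\[ H=\kappa(v+2-\lambda)+\rho\big((\lambda+1)S^2-b(\lambda-1)S\big),\qquad\rho=\frac{\lambda-v}{\lambda-1}. \]
If $\lambda\le3$ and $\lambda-2+1/N\le v\le\lambda$ at this point, then $H>0$.
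\end{lemma}

\begin{proof}
At a zero of $F$ we have $v'=0$ and $U=\rho S$. By \eqref{eq:Lambda},
\[ F'=(v-\lambda)(1+v)(\kappa+bS-S^2)+2(\lambda-1)(\kappa+bU-U^2). \]
The terms of degree $0$, $1$ and $2$ in $(S,U)$ are, respectively,
\[ \kappa(v-1)(v+2-\lambda),\qquad-b(\lambda-1)(v-1)U,\qquad(\lambda+1)(v-1)SU . \]
This gives the formula. Under the stated conditions $0\le\rho\le\lambda/(\lambda-1)$, and minimizing over $S$ yields
\[ H\ge\frac\kappa N-\frac{b^2\lambda(\lambda-1)}{4(\lambda+1)}\ge\frac2{9N}-\frac3{8N^2}>0.\qedhere \]
\end{proof}

\begin{proof}[Proof of \cref{rigid}]
We may assume $\lambda\le5/2$. The first two steps show that $v\ge1$.

\textit{Step 1:} Suppose $v<1$ somewhere. By \eqref{eq:ends}, $v$ attains its minimum at a point $\eta_1$. There $F=0$ and $F'\ge0$, so $H\le0$. By \cref{sign},
\[ 0<v(\eta_1)<\lambda-2+1/N . \]
This is impossible if $\lambda\le2-1/N$.

In the remaining case put $\varepsilon=c_0/\sqrt N$. We will choose a large constant $L$, then $c_0$ small, and then $N$ large; the constants $c,C$ are independent of these choices. We have $b\le1/N\le\varepsilon$, $|\lambda-2|\le\varepsilon$ and $v(\eta_1)\le2\varepsilon$. At $\eta_1$ we have $1\le\rho\le3$, so $H\le0$ implies $|S|+|U|\le C\sqrt\varepsilon$. Hence $|\eta_1|+|\xi(\eta_1)|\le C\sqrt\varepsilon$. For $|\eta|\le1$, the expansion \eqref{eq:taylor} gives
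\begin{equation}\label{eq:F}
\begin{gathered}
F=\gamma'(\eta)+vS-\lambda\big(\Lambda'(\xi+\eta)-\Lambda'(\eta)\big),\\
\gamma'(\eta)=-\eta^3/8+O(\varepsilon|\eta|+\eta^4).
\end{gathered}
\end{equation}
Since $F(\eta_1)=0$ and $\Lambda''\ge c$ near $0$, we obtain the better bound $|\xi(\eta_1)|\le C\varepsilon^{3/2}$.

\textit{Step 2:} Put $\eta_2=L\sqrt\varepsilon$, with $L$ so large that $\eta_2>|\eta_1|$. Consider an initial part of $[\eta_1,\eta_2]$ on which $v\le4\varepsilon$. There $|\xi|\le CL\varepsilon^{3/2}$ and $|S|\le CL\sqrt\varepsilon$. So for large $N$, \eqref{eq:F} gives
\[ |F+\eta^3/8|\le CL\varepsilon^{3/2}. \]
Since $\eta\ge-C\sqrt\varepsilon$, it follows that $F\le CL\varepsilon^{3/2}$. By \eqref{eq:ode},
\[ \log\frac{v}{v(\eta_1)}\le CNL^2\varepsilon^2=CL^2c_0^2<\log2 \]
if $c_0$ is small. By continuity, $v<4\varepsilon$ on all of $[\eta_1,\eta_2]$. For large $L$ we conclude that $F(\eta_2)<0$ and $S(\eta_2)\ge2\sqrt\varepsilon$.

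Suppose that $F$ has a first zero after $\eta_2$. At that point $v<4\varepsilon$, $\rho\ge1$ and $S\ge2\sqrt\varepsilon$, so $H\ge S^2-\varepsilon>0$. \Cref{sign} then gives $F'<0$, which is impossible at a first zero following negative values. So $v$ decreases on $[\eta_2,\infty)$, contradicting \eqref{eq:ends}. We have shown that $v\ge1$ everywhere.

\textit{Step 3:} Let $\eta_0$ be the zero of $S$. The substitution $(\xi,\eta,\beta)\mapsto(-\xi,-\eta,1-\beta)$ preserves \eqref{eq:ends}, \eqref{eq:ode} and \cref{sign}, so we may assume $U(\eta_0)\ge0$. Then $F(\eta_0)\ge0$, and $S,U>0$ on $(\eta_0,\infty)$. On that interval $v\ge\lambda$ implies $v'>0$. So \eqref{eq:ends} forces $v\le\lambda$ on $[\eta_0,\infty)$.

If $v\not\equiv1$ on $[\eta_0,\infty)$, then it attains a maximum in $(1,\lambda]$ there. At the maximum point $F=0$ and $F'\le0$. This also holds if the point is $\eta_0$, because $F(\eta_0)\ge0$. This contradicts \cref{sign}.

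Hence $v\equiv1$ on $[\eta_0,\infty)$, and \eqref{eq:ode} gives $S=U$, that is, $\xi=\eta$ there. By uniqueness for the second-order equation \eqref{eq:ode}, $\xi\equiv\eta$ on $\R$. So $\partial\Omega$ is a sphere.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We write $\pm G$ for the group generated by $G$ and $-\Id$. Each of its orbits is a union of at most two closed $G$-orbits. Since $\Sp^n$ is connected, $\pm G$ is non-transitive whenever $G$ is. The next proposition deals with bounded dimensions.

\begin{proposition}\label{fixed}
For every $N\ge3$ there is $q_N$ such that every closed non-transitive $G\subset O(N)$ has a non-spherical invariant solution for all $q\ge q_N$.
\end{proposition}

\begin{proof}
We verify \cref{maxmin}(1). If $G$ is reducible, it is conjugate to a subgroup of one of the finitely many groups $O(k)\times O(l)$. The product $\Omega=B^k\times B^l$ of unit balls has $V(\Omega)>V(B)$, and each $T_\tau\Omega$ has inradius at most $1$. So for each $\tau$,
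\[ \lim_{q\to\infty}Z(T_\tau\Omega)^{1/q}\ge\big(V(\Omega)/V(B)\big)^{1/N}>1 . \]
The compact sets $\{\tau:Z(T_\tau\Omega)\le1\}$ decrease with $q$ and have empty intersection. Hence they are empty for large $q$.

If $G$ is irreducible, let $\Gamma=\pm G$. By \cref{gap} there are $v,v'\in\Sp^n$ such that $v'$ has distance at least $\epsilon_*$ from $\Gamma v$. Put $r=\cos(\epsilon_*/2)$ and
\[ \Omega=\{x\in B:\langle gv,x\rangle\le r\text{ for all }g\in\Gamma\}. \]
This body contains $rB$ and the sector over the cap of radius $\epsilon_*/2$ about $v'$. So $V(\Omega)\ge V(r'B)$ for some $r'>r$ depending only on $N$. The function $\sigma_\Omega$ is $1$-Lipschitz and $\sigma_\Omega(v)\le r$. Hence $\sigma_\Omega\le(r+r')/2$ on a cap whose measure is at least some $a=a(N)>0$. It follows that $Z(\Omega)\ge a\,\big(2r'/(r+r')\big)^q$, which exceeds $1$ for large $q$.
\end{proof}

\begin{proof}[Proof of \cref{main}]
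(1) Take $\beta_0$ from \cref{small} with $\lambda_0=2$, then $A$ from \cref{coh}, and $\epsilon$ from \cref{cut}(1). Let $N$ be large and $q\ge2N+A\sqrt N$.

If $G$ is reducible, it is conjugate to a subgroup of $O(k)\times O(N-k)$ with $1\le k\le N/2$. We apply \cref{small} if $k\le\beta_0N$, and \cref{coh} otherwise.

If $G$ is irreducible, we use \cref{structure}. Either $G$ is conjugate to a subgroup of some $\Gamma_m$, and \cref{coh} applies, or \cref{cut}(1) applies to the admissible group $\pm G$. In the latter case there is a body with $\uZ=Z>1$ at $\lambda=2$, and \cref{maxmin}(1) gives a solution for every $\lambda\ge2$.

The finitely many remaining dimensions are covered by \cref{fixed}, after increasing $C$.

(2) This is \cref{rigid}, since $\lambda\le2-1/N$ is equivalent to $1/\alpha\le2n+2$. We decrease $c$ so that $c\sqrt n\le2$ in the dimensions not covered by the second statement of that theorem.
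\end{proof}

\begin{proof}[Proof of \cref{finite}]
Put $\lambda_0=1+\epsilon/2$. For large $n$, the hypothesis $1/\alpha\ge(1+\epsilon)n$ implies $\lambda\ge\lambda_0$. Take $\beta_0$ from \cref{small}. That proposition settles the case where $G$ preserves a non-zero subspace of dimension at most $\beta_0N$.

Now let $G$ be finite and without such a subspace. Choose an irreducible summand $\R^k$ with complement $\R^l$. Then $k>\beta_0N$, and either $l=0$ or $l>\beta_0N$. Let $F=\pm G|_{\R^k}$, and let $\Gamma=F$ if $l=0$ and $\Gamma=F\times O(l)$ otherwise. This group is admissible and contains $G$. Applying \eqref{eq:green} in $\R^k$ gives a line $E$ with $w_\Gamma(E)=o(1)$.

We verify \cref{maxmin}(1) at $\lambda=\lambda_0$. By \cref{cut}(2), there is a $\Gamma$-invariant $\Omega\subset B$ with $V(\Omega)\ge V(B)/2$ and $Z(\Omega)\ge e^{c_1N}$. If $l=0$, we are done. Otherwise put $\tau_0=c_1/(2(\lambda-1))$. For $|\tau|\le\tau_0$ we have $|T_\tau^{-1}z|\ge e^{-\tau_0}$ on $\Sp^n$, so \eqref{eq:orbit} gives $Z(T_\tau\Omega)\ge e^{c_1N/2}$. For $|\tau|\ge\tau_0$, the estimate \eqref{eq:far} with $\kappa\ge\beta_0/2$ gives $Z(T_\tau\Omega)>1$ for large $N$. Hence $\uZ(\Omega)>1$.
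\end{proof}

\end{document}
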